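\documentclass{elsarticle}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\ddd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\setlist[enumerate,1]{label=(\roman*)}
\numberwithin{equation}{section}

\begin{document}
\begin{frontmatter}
\title{The number of atoms in subnormal completions:\\ Tchakaloff's bound on the cube is sharp up to an additive constant}
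\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If the first $n$ weights of a weighted shift have a subnormal completion, then they have one whose Berger measure has about $n/2$ atoms. For $d$-variable shifts the corresponding number is the Carath\'eodory number of the truncated moment problem, which by Tchakaloff's theorem is at most $\binom{n+d}{d}$. We prove that on the cube $[0,1]^d$, for every $d\ge 9$ and every even degree $n\ge2$, this number is either $\binom{n+d}{d}-2$ or $\binom{n+d}{d}-1$. In odd degrees it differs from $\binom{n+d}{d}$ by a quantity bounded independently of $n$. We also show that Tchakaloff's bound is asymptotically sharp, on every closed set with non-empty interior, already in dimension three, which is the lowest possible dimension. We apply these results to subnormal and completely hyperexpansive completions.
\end{abstract}
\end{frontmatter}

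\section{Introduction}
\label{SecIntroduction}
Weighted shifts allow one to turn questions about operators into questions about moments. In \cite{Sta} Stampfli asked when finitely many weights can be continued to the weights of a subnormal shift, and he showed that three increasing weights always can; the Berger measure of his completion has two atoms. In \cite{CF} Curto and Fialkow solved the problem for any number $n$ of weights. Their solution rests on the fact that it is enough to look for a measure with at most $\lceil\frac{n+1}{2}\rceil$ atoms, that is, with one atom for every two moments. In \cite{EJSY} the completion problem was carried over to directed trees. In \cite{Buch} Bucha{\l}a studied subnormal and completely hyperexpansive completions with a prescribed number of atoms on trees with one branching point. There, too, the measure attached to a branch needs only about half as many atoms as it has moments involved.

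In \cite{CLY} and \cite{Kim} the subnormal completion problem was studied for shifts in two and in $d$ variables. Here $n$ generations of weights determine
\[
D_n=\binom{n+d}{d}
\]
moments, and one looks for a representing measure on $[0,\infty)^d$, or on $[0,1]^d$ if the completion is to consist of contractions. The criteria of these papers produce finitely atomic measures by extending the moment sequence, so their size depends on how many atoms may be needed. For measures on a set $K$, the number of atoms needed in the worst case is the \emph{Carath\'eodory number} $C_K(n)$. It is also the number of nodes needed, in the worst case, by a positive cubature formula of degree $n$. By theorems of Tchakaloff, Richter and Rogosinski \cite{Tch,Ric,Rog} we have $C_K(n)\le D_n$, whereas a count of parameters suggests the value $D_n/(d+1)$.

In \cite{RS} it was proved that $C_{\RR^2}(2k-1)\le\frac32k(k-1)+1$, which is asymptotically $\frac34D_{2k-1}$. In \cite{DS} lower bounds were derived from zero sets of non-negative polynomials. The best published lower bounds known to us are those of di~Dio and Kummer \cite{DK}, who obtained
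\[
C_{\RR^d}(2k)\ge D_{2k}-dD_k+\binom d2
\]
together with similar estimates for odd degrees and for the cube. For fixed $d$ and large $n$ this bound falls short of $D_n$ by about $d2^{-d}D_n$, a gap of order $n^d$.

In this paper we reduce the gap on the cube to a single atom. We show that
\begin{equation}
\label{FormMain}
\binom{n+d}{d}-2\le C_{[0,1]^d}(n)\le\binom{n+d}{d}-1,\qquad d\ge9,\quad n=2,4,6,\ldots
\end{equation}
Thus, in the worst case, the freedom to choose the position of the atoms saves at most two of them, however large the degree is.

Section \ref{SecPreliminaries} fixes the notation. In Section \ref{SecCube} we prove \eqref{FormMain} and its counterpart for odd degrees (Theorem \ref{ThmCube}). The key step is Theorem \ref{ThmZeroSet}, which gives an explicit non-negative polynomial of degree $2k$ whose finite zero set annihilates at most a two-dimensional space of polynomials of that degree. In Section \ref{SecGeneral} we use a different construction to show that $C_K(n)=D_n-O(n^{d-1}\log n)$ for every closed $K$ with non-empty interior as soon as $d\ge3$ (Theorem \ref{ThmGeneral}); by the results quoted above this fails for $d\le2$. Sections \ref{SecSubnormal} and \ref{SecHyperexpansive} contain the applications to subnormal and completely hyperexpansive completions (Theorems \ref{ThmSubnormal} and \ref{ThmHyperexpansive}).

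Several known ideas enter the proofs. The passage from zero sets to lower bounds is taken from \cite{DS}. The quadratic polynomial in Section \ref{SecCube} is a modification of a hypermetric inequality (see \cite{DL}). Chebyshev polynomials were used to produce many singular points by Chmutov \cite{Chm}. The gluing in Section \ref{SecGeneral} is an elementary form of Viro's patchworking, which was applied to non-negative polynomials in two variables in \cite{BDIM}.

\section{Preliminaries}
\label{SecPreliminaries}
We write $\NN$ for the set of non-negative integers and $\#A$ for the cardinality of a set $A$. For $\xi\in\RR^d$ we put $|\xi|=\sum_i|\xi_i|$ and $\|\xi\|_\infty=\max_i|\xi_i|$. The standard basis of $\RR^d$ is $\mathbf e_1,\ldots,\mathbf e_d$, and $\cos\theta=(\cos\theta_1,\ldots,\cos\theta_d)$ for $\theta\in\RR^d$. The space of real polynomials in $d$ variables of total degree at most $n$ is denoted by $\RR_n[x]$; its dimension is $D_n$. For $Z\subset\RR^d$ we set
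\[
I_n(Z)=\{P\in\RR_n[x]\colon P|_Z=0\}.
\]
The Chebyshev polynomial $T_k$ is given by $T_k(\cos\varphi)=\cos k\varphi$. All measures are positive.

Let $K\subset\RR^d$ be closed. A family $\mathbf s=(s_\alpha)_{\alpha\in\NN^d,\,|\alpha|\le n}$ is a \emph{moment sequence of degree $n$ on $K$} if there is a Borel measure $\mu$ on $K$ such that $s_\alpha=\int x^\alpha\ddd\mu$ for $|\alpha|\le n$. The least value of $\#\supp\mu$ among such measures is the \emph{index} $\ind_K(\mathbf s)$; in contrast to \cite{Buch}, atoms on the boundary of $K$ are counted with full weight. The Carath\'eodory number $C_K(n)$ is the largest index of a moment sequence of degree $n$ on $K$. Moment sequences form a convex cone in $\RR^{D_n}$. If $K$ has non-empty interior, then so does this cone, and its interior is dense in it.

Richter's theorem \cite{Ric} states that the integrals of $N$ real integrable functions can be reproduced by a measure with at most $N$ atoms. Hence $C_K(n)\le D_n$. Fenchel's theorem \cite{Fen} states that each point in the convex hull of a compact connected subset of $\RR^N$ is a convex combination of $N$ of its points. Applying it to the image of a compact convex subset of $K$ under $x\mapsto(x^\alpha)_{1\le|\alpha|\le n}$, we get
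\begin{equation}
\label{FormUpper}
C_K(n)\le D_n-1\qquad\text{for convex $K$ and $n\ge1$.}
\end{equation}
Invertible affine changes of variables do not affect indices.

\section{Moment problem on $[0,1]^d$}
\label{SecCube}
The first lemma reduces the problem to finding a suitable polynomial. Apart from the statement about openness, it is \cite[Theorem 18]{DS}.

\begin{lemma}
\label{LemZeroSet}
\begin{enumerate}
\item Let $V$ be an $r$-dimensional space of real functions on a finite set $Z$. There is a measure $\mu$ on $Z$ such that every measure on $Z$ which agrees with $\mu$ on $V$ has at least $r$ atoms.
\item Let $K\subset\RR^d$ be compact with non-empty interior. Suppose that $F\in\RR_n[x]$ is non-negative on $K$ and that its zero set $Z$ in $K$ is finite. Then there is a non-empty open subset of $\RR^{D_n}$ consisting of moment sequences on $K$ of index at least $D_n-\dim I_n(Z)$.
\end{enumerate}
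\end{lemma}
\begin{proof}
(i). The point evaluations generate a convex cone with non-empty interior in the dual of $V$. This cone is not covered by the finitely many subspaces spanned by fewer than $r$ evaluations.

(ii). Apply (i) to the restrictions of $\RR_n[x]$ to $Z$, so that $r=D_n-\dim I_n(Z)$, and let $\mathbf s$ be the moment sequence of $\mu$. Each measure on $K$ representing $\mathbf s$ annihilates $F$, so it is concentrated on $Z$. Thus $\ind_K(\mathbf s)\ge r$. Since $K$ is compact and the masses are bounded by the moment of order zero, the moment sequences of index less than $r$ form a closed set. Its complement contains $\mathbf s$, so it meets the interior of the moment cone.
\end{proof}

It is convenient to work on $Q=[-1,1]^d$. For the rest of this section let $d\ge9$, and put $A=\{1,\ldots,d-2\}$ and $B=\{d-1,d\}$. Let $m=0$ if $d$ is odd and $m=1$ if $d$ is even, so that $\#A-m$ is odd and at least $7$. Define
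\[
\sigma(y)=\sum_{i\in A}y_i-m,\qquad u(y)=\sigma(y)+2y_{d-1}+2y_d,
\]
and
\begin{equation}
\label{FormSeed}
f(y)=u(y)^2+\frac23\sum_{i\in A}(1-y_i^2)+\sum_{i\in B}(1-y_i^2)-\frac23.
\end{equation}
Note that $u$ is an odd integer at each vertex of $Q$. Let $Z_i$ be the set of all $y\in Q$ such that $y_j\in\{-1,1\}$ for $j\ne i$ and
\begin{align*}
&y_i=0,\quad u(y)=0,&&\text{if }i\in A,\\
&y_i=\tfrac23\delta,\quad u(y)=\tfrac13\delta\ \text{ for some }\delta\in\{-1,1\},&&\text{if }i\in B.
\end{align*}
Put $Z=Z_1\cup\ldots\cup Z_d$.

\begin{lemma}
\label{LemSeed}
The polynomial $f$ is non-negative on $Q$, and its zero set in $Q$ is $Z$.
\end{lemma}
\begin{proof}
Let $b_i\in\{1,2\}$ be the coefficient of $y_i$ in $u$. For $i\ne j$ the function $u$ is constant in the direction $b_j\mathbf e_i-b_i\mathbf e_j$, so $f$ is strictly concave in this direction. Hence a point at which $f|_Q$ is minimal has at most one coordinate in $(-1,1)$, and it suffices to examine the edges of $Q$.

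On an edge parallel to $\mathbf e_i$ we have $u=b_iy_i+v$, where $v$ is an integer and $v+b_i$ is odd. If $|v|\ge b_i+1$, then $|u|\ge1$ and $f\ge\frac13$. Otherwise either $i\in A$ and $v=0$, in which case $f=\frac13y_i^2$, or $i\in B$ and $v=-\delta\in\{-1,1\}$, in which case
\[
f=(2y_i-\delta)^2+\tfrac13-y_i^2=3\left(y_i-\tfrac23\delta\right)^2.\qedhere
\]
\end{proof}

The next lemma says that $Z$ stays large after any three facets of $Q$, orthogonal to different axes, are removed.

\begin{lemma}
\label{LemRich}
Let $H\subset\{1,\ldots,d\}$ have three elements, let $\varepsilon\in\{-1,1\}^H$, and set
\[
W=\{y\in Z\colon y_i\ne-\varepsilon_i\text{ for all }i\in H\}.
\]
Then
\begin{enumerate}
\item $W\cap Z_j\ne\varnothing$ for every $j\in\{1,\ldots,d\}$,
\item no non-zero affine function vanishes on $W$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $a=\#(H\cap A)\in\{1,2,3\}$. Suppose that at most $a$ of the coordinates $y_i$, $i\in A$, have prescribed values $\pm1$. Since $\#A-m\ge7$, by giving the remaining ones the values $\pm1$ we can make $\sigma$ equal to
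\begin{equation}
\label{FormOdd}
\text{any odd integer of modulus at most }7-2a.
\end{equation}
If one of the remaining coordinates is set to $0$ instead, we can make $\sigma$ equal to
\begin{equation}
\label{FormEven}
\text{any even integer of modulus at most }6-2a.
\end{equation}

(i). Choose $\eta\in\{-1,1\}^B$ which agrees with $\varepsilon$ on $H\cap B$. If $a\ge2$, then $\#(H\cap B)\le1$, and we require in addition that $\eta_{d-1}+\eta_d=0$. In all cases $2|\eta_{d-1}+\eta_d|\le6-2a$. By \eqref{FormEven}, for every $j\in A$ there is a point $y^{(j)}\in W\cap Z_j$ whose coordinates in $B$ are given by $\eta$.

Now let $\{i,i'\}=B$. We claim that there is $\zeta_i\in\{-1,1\}$ such that for both $\delta=1$ and $\delta=-1$ the set $W\cap Z_i$ contains a point with
\begin{equation}
\label{FormPair}
y_i=\tfrac23\delta,\qquad y_{i'}=\zeta_i,\qquad u=\tfrac13\delta.
\end{equation}
This amounts to attaining the two values $\sigma=-2\zeta_i\pm1$. If $a\le2$, take $\zeta_i=\eta_{i'}$ and use \eqref{FormOdd}. If $a=3$, then either sign is allowed for $\zeta_i$. At least four coordinates in $A$ are free, so the attainable values of $\sigma$ form a block of at least five consecutive odd integers. By \eqref{FormOdd} this block contains $\pm1$, so it contains $\{1,3\}$ or $\{-3,-1\}$. This proves the claim and (i).

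(ii). Let $L(y)=\ell_0+\sum_j\ell_jy_j$ vanish on $W$. If $j,j'\in A\setminus H$ are distinct, then interchanging the coordinates $j$ and $j'$ of $y^{(j)}$ gives a point of $W$ which differs from $y^{(j)}$ by $\pm(\mathbf e_j-\mathbf e_{j'})$. Hence $\ell_j$ has the same value $\ell$ for all $j\in A\setminus H$. If $j\in A\cap H$ and $j'\in A\setminus H$, then $y^{(j)}$ and $y^{(j')}$ have the same value of $\sigma$ and the same coordinates in $(B\cup H)\setminus\{j\}$. Thus
\[
0=L(y^{(j')})-L(y^{(j)})=(\ell_j-\ell)\varepsilon_j.
\]
It follows that $L=\ell u+py_{d-1}+qy_d+c$ for some $p,q,c$. Evaluating $L$ at the points \eqref{FormPair}, we get $p=q=-\ell/2$ and $p\zeta_d+c=0$. Evaluating it at $y^{(j)}$, we get $p(\eta_{d-1}+\eta_d)+c=0$. Since $\eta_{d-1}+\eta_d-\zeta_d$ is odd, $p=0$, and so $L=0$.
\end{proof}

\begin{lemma}
\label{LemQuadrics}
$\dim I_2(Z)\le2$.
\end{lemma}
\begin{proof}
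Let $P\in I_2(Z)$, and let $j\ne j'$ both belong to $A$ or both belong to $B$. Let $P'$ be obtained from $P$ by interchanging $y_j$ and $y_{j'}$. This interchange preserves $Z$, so $P-P'=(y_j-y_{j'})L$ vanishes on $Z$, where $L$ is affine. Take $H\supset\{j,j'\}$, $\varepsilon_j=1$ and $\varepsilon_{j'}=-1$ in Lemma \ref{LemRich}. A point of $Z$ has only one coordinate in $(-1,1)$, so $y_j\ne y_{j'}$ on $W$. Hence $L=0$.

Thus $P$ is symmetric in each of the two groups of variables, and it can be written as
\[
P=P_0(u,y_{d-1}+y_d)+c_A\sum_{i\in A}(1-y_i^2)+c_B\sum_{i\in B}(1-y_i^2),\qquad\deg P_0\le2.
\]
It suffices to show that $c_A=c_B=0$ forces $P_0=0$. By \eqref{FormOdd} and \eqref{FormEven} with no coordinates prescribed, the pair $(u,y_{d-1}+y_d)$ takes on $Z$ the values
\[
(0,-2),\quad(0,0),\quad(0,2),\quad\left(\tfrac13,\tfrac23\pm1\right),\quad\left(-\tfrac13,-\tfrac23\pm1\right).
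\]
A quadratic polynomial vanishing at the first three points is the product of its first variable and an affine function. The last four points are not collinear, so this affine function is zero.
\end{proof}

Now we pass to exponential sums. The set
\[
\Theta=\{\theta\in\RR^d\colon\cos\theta\in Z\}
\]
is invariant under translations by $2\pi\ZZ^d$ and under changes of signs of the coordinates. The following lemma is the reason why our estimate does not deteriorate with the degree.

\begin{lemma}
\label{LemShifted}
Let $t\in[-\frac12,\frac12]^d$. Let $h$ be a complex linear combination of the functions $e^{\ii\xi\cdot\theta}$ with
\[
\xi\in t+\ZZ^d,\qquad|\xi|<2+\|t\|_\infty.
\]
If $h$ vanishes on $\Theta$, then $h=0$.
\end{lemma}
\begin{proof}
After changing signs of some variables we may assume that $t\in[0,\frac12]^d$. Let $H$ be the set of indices of three largest coordinates of $t$, and let $\tau=\max_{i\notin H}t_i$. For $\nu\in\ZZ^d$ put
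\[
\rho(\nu)=\sum_{i\in H}\dist(\nu_i,\{-1,0\})+\sum_{i\notin H}|\nu_i|.
\]
For $i\in H$ we have $|t_i+\nu_i|\ge t_i+\dist(\nu_i,\{-1,0\})$, because $1-t_i\ge t_i$. For $i\notin H$ we have $|t_i+\nu_i|\ge(1-\tau)|\nu_i|$. Consequently, if $\rho(\nu)\ge2$, then
\[
|t+\nu|\ge\sum_{i\in H}t_i+2(1-\tau)\ge2+\|t\|_\infty.
\]
So only the frequencies $t+\nu$ with $\rho(\nu)\le1$ occur in $h$.

Let $t'_i=\frac12$ for $i\in H$ and $t'_i=0$ otherwise, and let $\tilde h(\theta)=e^{\ii(t'-t)\cdot\theta}h(\theta)$. A frequency of $\tilde h$ has coordinates $\pm\frac12$ in $H$ and $0$ outside $H$, with at most one exception. The exceptional coordinate is $\pm\frac32$ if it lies in $H$, and $\pm1$ otherwise. For $\varepsilon\in\{-1,1\}^H$ put
\[
w_\varepsilon(\theta)=\prod_{\varepsilon_i=1}\cos\frac{\theta_i}2\prod_{\varepsilon_i=-1}\sin\frac{\theta_i}2.
\]
Using the identity $e^{\pm3\ii\varphi/2}=2e^{\pm\ii\varphi/2}\cos\varphi-e^{\mp\ii\varphi/2}$, we can write
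\[
\tilde h(\theta)=\sum_\varepsilon w_\varepsilon(\theta)L_\varepsilon(\cos\theta)+\sum_\varepsilon\sum_{j\notin H}c_{\varepsilon,j}\,w_\varepsilon(\theta)\sin\theta_j
\]
with complex affine functions $L_\varepsilon$ and constants $c_{\varepsilon,j}$.

Each summand is even or odd in every variable, and different summands have different patterns of parity. Since $\Theta$ is invariant under changes of signs, each summand vanishes on $\Theta$. Moreover, $w_\varepsilon(\theta)\ne0$ if and only if $\cos\theta_i\ne-\varepsilon_i$ for all $i\in H$. Therefore Lemma \ref{LemRich}(ii), applied to the real and imaginary parts, gives $L_\varepsilon=0$, and Lemma \ref{LemRich}(i) gives $c_{\varepsilon,j}=0$.
\end{proof}

\begin{theorem}
\label{ThmZeroSet}
Let $d\ge9$ and $k\ge1$. The polynomial
\[
F_k(x)=f(T_k(x_1),\ldots,T_k(x_d))\in\RR_{2k}[x]
\]
is non-negative on $Q$. Its zero set $X_k$ in $Q$ is finite, contains no vertex of $Q$, and satisfies
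\[
\dim I_{2k}(X_k)\le2,\qquad\dim I_{2k+2}(X_k)\le13^d.
\]
\end{theorem}
\begin{proof}
The polynomial $T_k$ maps $[-1,1]$ onto itself with finite fibres, and it maps endpoints to endpoints. In view of Lemma \ref{LemSeed}, only the two inequalities need a proof.

Let $P\in I_n(X_k)$. Write $P=\sum_{|\alpha|\le n}c_\alpha\prod_iT_{\alpha_i}(x_i)$ and set
\[
h(\theta)=P(\cos(\theta/k))=\sum_{|\alpha|\le n}c_\alpha\prod_{i=1}^d\cos\frac{\alpha_i\theta_i}{k}.
\]
Then $h$ vanishes on $\Theta$. Its frequencies are the vectors $\xi=(\pm\alpha_i/k)_{i=1}^d$ with $c_\alpha\ne0$, and they satisfy $|\xi|\le n/k$. For $t\in\frac1k\ZZ^d\cap(-\frac12,\frac12]^d$, the part of $h$ with frequencies in $t+\ZZ^d$ is
\[
h_t(\theta)=k^{-d}\sum_{\nu\in\{0,\ldots,k-1\}^d}e^{-2\pi\ii t\cdot\nu}\,h(\theta+2\pi\nu),
\]
so it also vanishes on $\Theta$. By Lemma \ref{LemShifted},
\begin{equation}
\label{FormParts}
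h_t=0\qquad\text{whenever}\qquad\|t\|_\infty>\frac{n-2k}{k}.
\end{equation}

If $n=2k$, then \eqref{FormParts} shows that $c_\alpha=0$ unless $\alpha\in k\NN^d$. Since $T_{jk}=T_j\circ T_k$, we get $P=P_0(T_k(x_1),\ldots,T_k(x_d))$ with $P_0\in I_2(Z)$. The first inequality now follows from Lemma \ref{LemQuadrics}.

If $n=2k+2$, then \eqref{FormParts} shows that $c_\alpha=0$ unless every $\alpha_i$ is within distance $2$ of a multiple of $k$. There are at most $13$ such integers in $[0,2k+2]$, which gives the second inequality.
\end{proof}

We can now prove the main result of the paper.

\begin{theorem}
\label{ThmCube}
Let $d\ge9$ and $n\ge2$. Then
\begin{enumerate}
\item $D_n-2\le C_{[0,1]^d}(n)\le D_n-1$ if $n$ is even,
\item $D_n-13^d\le C_{[0,1]^d}(n)\le D_n-1$ if $n$ is odd.
\end{enumerate}
In both cases the lower bound holds for the index of every sequence in a non-empty open set of moment sequences on $[0,1]^d$.
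\end{theorem}
\begin{proof}
The upper bounds are given by \eqref{FormUpper}. For the lower bounds replace $[0,1]^d$ by $Q$, and apply Lemma \ref{LemZeroSet}(ii) and Theorem \ref{ThmZeroSet} with $k=\lfloor n/2\rfloor$. For odd $n$ we use the inclusion $I_n(X_k)\subset I_{2k+2}(X_k)$.
\end{proof}

\section{Moment problem on sets with non-empty interior}
\label{SecGeneral}
The polynomials $F_k$ take negative values outside the cube, and they were constructed only for $d\ge9$. In this section we obtain a weaker estimate which has neither restriction. Throughout, $d\ge3$.

\begin{definition}
\label{DefR}
For a finite set $E\subset\NN^d$ let $r(E)$ be the largest $r\in\NN$ for which there are polynomials $P_1,\ldots,P_r$ in the real span of $\{x^\alpha\colon\alpha\in E\}$ and a finitely atomic measure $\mu$ on $(0,\infty)^d$ such that
\begin{enumerate}
\item the sets $\{x\in\RR^d\colon P_j(x)>0\}$ are pairwise disjoint and lie in a compact subset of $(0,\infty)^d$,
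\item $\int P_j\ddd\mu>0$ for all $j$.
\end{enumerate}
\end{definition}

Any measure on $\RR^d$ satisfying (ii) gives positive mass to each of the sets in (i), so its support has at least $r$ points. In particular, $r(E)\le\#E$ by Richter's theorem. For large boxes this inequality is nearly an equality.

\begin{lemma}
\label{LemBox}
$r(\{0,\ldots,2k\}^d)\ge(2k)^d$ for every $k\ge1$.
\end{lemma}
\begin{proof}
Let $\omega_1=\omega_2=\pi/2$ and $\omega_i=2^{-i}$ for $3\le i\le d$. No sum $\pm\omega_1\pm\ldots\pm\omega_d$ belongs to $2\pi\ZZ$. Put
\[
G(\theta)=1-\prod_{i=1}^d\cos\theta_i-\prod_{i=1}^d\cos(\theta_i-\omega_i).
\]
The moduli of the two products are at most $|\cos\theta_1\cos\theta_2|$ and $|\sin\theta_1\sin\theta_2|$, and the sum of these two numbers is at most $1$. Hence $G\ge0$. If $G(\theta)=0$ and both numbers were non-zero, we would have $|\cos\theta_3|=|\cos(\theta_3-\omega_3)|=1$, which is impossible. So $G(\theta)=0$ exactly when one product is $1$ and the other is $0$. The zero set of $G$ is therefore the disjoint union $\Lambda\cup(\omega+\Lambda)$, where
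\[
\Lambda=\{\pi\nu\colon\nu\in\ZZ^d,\ \nu_1+\ldots+\nu_d\text{ is even}\}.
\]

We claim that an exponential sum $h$ with frequencies in $[-1,1)^d$ which vanishes on this set is zero. Two frequencies define the same character of $\Lambda$ if and only if the coordinates of their difference are integers of equal parity. Each such class has exactly two elements $\xi,\xi'$ in $[-1,1)^d$, and $\xi-\xi'\in\{-1,1\}^d$. Distinct characters are linearly independent, so the corresponding part $ce^{\ii\xi\cdot\theta}+c'e^{\ii\xi'\cdot\theta}$ of $h$ vanishes at $0$ and at $\omega$. As $(\xi-\xi')\cdot\omega\notin2\pi\ZZ$, we get $c=c'=0$, which proves the claim.

The zero set $Y$ of $G(k\theta)$ in the torus $(\RR/2\pi\ZZ)^d$ has $(2k)^d$ points. By the claim, the $(2k)^d$ exponentials with frequencies in $\ZZ^d\cap[-k,k)^d$ are linearly independent on $Y$. Taking real parts, for each $y\in Y$ we find a real trigonometric polynomial $p_y$, of degree at most $k$ in each variable, which equals $\#Y$ at $y$ and $-1$ on $Y\setminus\{y\}$. The values of
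\[
q_y(\theta)=p_y(\theta)-MG(k\theta)
\]
on $Y$ add up to $1$. By compactness, for large $M$ the function $q_y$ is positive only in an arbitrarily small neighbourhood of $y$.

Choose $\varphi$ so that no point of $Y$ has a coordinate equal to $\varphi+\pi$, and substitute $\theta_i=\varphi+2\arctan(x_i-R)$. For large $R$ the points of $Y$ correspond to points of $(0,\infty)^d$. With $w(x)=\prod_i(1+(x_i-R)^2)^k$, the functions $wq_y$ are polynomials of degree at most $2k$ in each $x_i$. For large $M$ they satisfy Definition \ref{DefR}, with the measure that has mass $1/w$ at each point corresponding to $Y$.
\end{proof}

The next lemma allows us to put boxes together without any loss.

\begin{lemma}
\label{LemGlue}
Let $E,E'\subset\NN^d$ be finite.
\begin{enumerate}
\item If $2\beta+E\subset E'$ for some $\beta\in\NN^d$, then $r(E)\le r(E')$.
\item If there are $i$ and $c\in\RR$ such that $\alpha_i<c<\alpha'_i$ for all $\alpha\in E$ and $\alpha'\in E'$, then $r(E\cup E')\ge r(E)+r(E')$.
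\end{enumerate}
\end{lemma}
\begin{proof}
(i). Replace $P_j$ by $x^{2\beta}P_j$ and $\ddd\mu$ by $x^{-2\beta}\ddd\mu$.

(ii). Let $(P_j),\mu$ and $(P'_j),\mu'$ realize $r(E)$ and $r(E')$. Let $\Phi_s$ multiply the $i$-th coordinate by $s>0$, and put $\mu_s=\mu+s^{-c}\mu'\circ\Phi_s^{-1}$. As $s\to\infty$,
\begin{align*}
\int P_j\ddd\mu_s&=\int P_j\ddd\mu+s^{-c}\int P_j\circ\Phi_s\ddd\mu'\longrightarrow\int P_j\ddd\mu>0,\\
s^c\int P'_j\circ\Phi_s^{-1}\ddd\mu_s&=s^c\int P'_j\circ\Phi_s^{-1}\ddd\mu+\int P'_j\ddd\mu'\longrightarrow\int P'_j\ddd\mu'>0.
\end{align*}
Moreover, $\Phi_s$ moves each compact subset of $(0,\infty)^d$ to infinity. Hence for large $s$ the polynomials $P_j$ and $P'_j\circ\Phi_s^{-1}$, together with $\mu_s$, satisfy Definition \ref{DefR} for $E\cup E'$.
\end{proof}

\begin{theorem}
\label{ThmGeneral}
Let $d\ge3$, $n\ge1$, and let $K\subset\RR^d$ be closed with non-empty interior. There is a non-empty open set of moment sequences of degree $n$ on $K$ whose index is at least
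\begin{equation}
\label{FormGeneral}
D_n-4d^2(2n+1)^{d-1}\log_2(2n+2).
\end{equation}
In particular, $C_K(n)/D_n\to1$ as $n\to\infty$.
\end{theorem}
\begin{proof}
Let $\Delta=\{\alpha\in\NN^d\colon|\alpha|\le n\}$. Call $2^j\beta+\{0,\ldots,2^j-1\}^d$, where $\beta\in\NN^d$, a dyadic cube of level $j$. The maximal dyadic cubes contained in $\Delta$ form a partition of $\Delta$. This partition arises by successive cuts along hyperplanes orthogonal to the axes. By Lemma \ref{LemGlue}(ii), $r(\Delta)$ is at least the sum of $r(E)$ over its cubes $E$.

For a cube $E$ of level $j$ we have
\[
r(E)\ge\#E-2d\,2^{j(d-1)}.
\]
Indeed, the right-hand side is negative for $j\le1$, and for $j\ge2$ Lemmas \ref{LemBox} and \ref{LemGlue}(i) give $r(E)\ge(2^j-2)^d$. If $E$ is maximal, then the dyadic cube of level $j+1$ containing it is not contained in $\Delta$, so $2^{-j}n-2d<|\beta|\le2^{-j}n$. Hence there are at most $2d(2^{-j}n+1)^{d-1}$ maximal cubes of level $j$. Only levels with $2^j\le n+1$ occur, so there are at most $\log_2(2n+2)$ of them, and each causes a loss of at most $4d^2(2n+1)^{d-1}$. Thus $r(\Delta)$ is at least \eqref{FormGeneral}.

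Let $(P_j)$ and $\mu$ realize $r(\Delta)$. Replacing $K$ by its image under an invertible affine map, we may assume that $\supp\mu\subset K$. Positivity of the integrals of all $P_j$ is an open condition on a moment sequence of degree $n$, and it forces the index to be at least $r(\Delta)$. It holds for the moment sequence of $\mu$, and hence on a non-empty open subset of the moment cone.
\end{proof}

\begin{remark}
The assumption $d\ge3$ cannot be weakened. The quotient $C_{\RR^d}(n)/D_n$ tends to $\frac12$ for $d=1$, and by \cite{RS} its upper limit is at most $\frac34$ for $d=2$.
\end{remark}

\section{Subnormal completions of $d$-variable weighted shifts}
\label{SecSubnormal}
A \emph{$d$-variable weighted shift} is a tuple $S=(S_1,\ldots,S_d)$ of commuting bounded operators on $\ell^2(\NN^d)$ of the form $S_ie_\alpha=\lambda_{i,\alpha}e_{\alpha+\mathbf e_i}$ with $\lambda_{i,\alpha}>0$. We call it \emph{contractive} if $\|S_i\|\le1$ for all $i$. Its moments are $\gamma_\alpha=\|S^\alpha e_0\|^2$, and $\lambda_{i,\alpha}^2=\gamma_{\alpha+\mathbf e_i}/\gamma_\alpha$.

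By \emph{initial data of order $n$} we mean positive weights $\pmb\lambda=(\lambda_{i,\alpha})_{1\le i\le d,\,|\alpha|<n}$ which satisfy the commutation relations. They correspond bijectively to families $(\gamma_\alpha)_{|\alpha|\le n}$ of positive numbers with $\gamma_0=1$, and we use this correspondence to speak of open sets of data. A \emph{completion} of $\pmb\lambda$ is a $d$-variable weighted shift whose weights extend $\pmb\lambda$.

The tuple $S$ is \emph{subnormal} if it extends to a commuting tuple of normal operators. By \cite{JL}, this happens if and only if $(\gamma_\alpha)_{\alpha\in\NN^d}$ is the sequence of moments of a probability measure on $\prod_i[0,\|S_i\|^2]$, called the \emph{Berger measure} of $S$.

\begin{theorem}
\label{ThmSubnormal}
Let $n\ge d$.
\begin{enumerate}
\item If initial data of order $n$ have a subnormal completion (resp.\ a contractive subnormal completion), then they have one whose Berger measure has at most $D_n-1$ atoms.
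\item If $d\ge9$, then there is a non-empty open set of initial data of order $n$ which have contractive subnormal completions, and for which the Berger measure $\mu$ of every such completion satisfies
\[
\#\supp\mu\ge\begin{cases}D_n-2,&\text{if $n$ is even},\\ D_n-13^d,&\text{if $n$ is odd}.\end{cases}
\]
\item If $d\ge3$, then there is a non-empty open set of initial data of order $n$ which have subnormal completions, and for which $\#\supp\mu$ is at least \eqref{FormGeneral} for every subnormal completion.
\end{enumerate}
\end{theorem}
\begin{proof}
The Berger measure of a subnormal completion represents $(\gamma_\alpha)_{|\alpha|\le n}$. Conversely, let $\mu$ be a measure on $[0,M]^d$ representing this sequence. Since $n\ge d$, we have $\int x_1\cdots x_d\ddd\mu>0$, so all moments of $\mu$ are positive. They define a subnormal completion with $\|S_i\|^2\le M$ and with Berger measure $\mu$.

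Hence the least possible cardinality of the support is $\ind_K((\gamma_\alpha)_{|\alpha|\le n})$, where $K=[0,1]^d$ in the contractive case and $K=[0,\infty)^d$ in general. Interior points of the moment cones of these sets have positive entries, and normalization to $\gamma_0=1$ is an open map which preserves the index. The assertions now follow from \eqref{FormUpper} and Theorems \ref{ThmCube} and \ref{ThmGeneral}.
\end{proof}

In one variable the completions of \cite{CF} are generated by a recursion of order at most $\lceil\frac{n+1}{2}\rceil$. In several variables there may be no recursion shorter than the data.

\begin{corollary}
Let $n\ge d\ge9$ with $n$ even, and let $S$ be a contractive subnormal completion of data as in Theorem \ref{ThmSubnormal}(ii). If real numbers $p_\beta$ satisfy
\[
\sum_{|\beta|<n}p_\beta\gamma_{\alpha+\beta}=0,\qquad\alpha\in\NN^d,
\]
then they are all zero.
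\end{corollary}
\begin{proof}
The polynomial $P=\sum p_\beta x^\beta$ satisfies $\int P^2\ddd\mu=0$, where $\mu$ is the Berger measure of $S$. If $P\ne0$, then $P,x_1P,\ldots,x_dP$ are linearly independent elements of $I_n(\supp\mu)$. Richter's theorem on $\supp\mu$ then yields a representing measure with at most $D_n-d-1<D_n-2$ atoms, a contradiction.
\end{proof}

Our method does not decide between the two values in \eqref{FormMain}. For $3\le d\le8$, and for completions without a bound on the norm, it gives only \eqref{FormGeneral}.

\begin{problem}
For $d\ge9$ and even $n$, is $C_{[0,1]^d}(n)=D_n-1$? Is $D_n-C_K(n)$ bounded in $n$ for every $d\ge3$, when $K=[0,1]^d$ or $K=[0,\infty)^d$?
\end{problem}

\section{Completely hyperexpansive completions of $d$-variable weighted shifts}
\label{SecHyperexpansive}
Following \cite{AS}, a commuting tuple $S$ is called \emph{completely hyperexpansive} if
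\[
\sum_{\beta\le\alpha}(-1)^{|\beta|}\binom\alpha\beta S^{*\beta}S^\beta\le0,\qquad\alpha\in\NN^d\setminus\{0\}.
\]
For a weighted shift all these operators are diagonal, and the condition says that $(\gamma_\alpha)$ is completely alternating on $\NN^d$. Write $\mathbf 1=(1,\ldots,1)$. By the L\'evy--Khinchin representation (see \cite{AS} and \cite[Chapter 4]{BCR}), this is equivalent to
\begin{equation}
\label{FormLevy}
\gamma_\alpha=1+b\cdot\alpha+\int_{[0,1]^d\setminus\{\mathbf 1\}}(1-x^\alpha)\ddd\tau(x),\qquad\alpha\in\NN^d,
\end{equation}
with a unique vector $b\in[0,\infty)^d$ and a unique Radon measure $\tau$, the \emph{L\'evy measure} of $S$. Every pair $(b,\tau)$ with finite $\tau$ comes from a shift: the numbers \eqref{FormLevy} are at least $1$ and have bounded increments, so the weights are bounded.

\begin{theorem}
\label{ThmHyperexpansive}
Let $d\ge9$ and $n\ge3$.
\begin{enumerate}
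\item If initial data of order $n$ have a completely hyperexpansive completion, then they have one whose L\'evy measure has at most $D_n-1$ atoms.
\item There are initial data of order $n$ which have a completely hyperexpansive completion, and for which the L\'evy measure of every such completion has at least $D_n-1-13^d$ atoms.
\end{enumerate}
\end{theorem}
\begin{proof}
(i). Keep $b$, and apply Richter's theorem to the functions $1-x^\alpha$ with $1\le|\alpha|\le n$.

(ii). Let $k=\lfloor\frac{n-1}2\rfloor$, so that $2k+1\le n\le2k+2$. Put $F(x)=F_k(2x-\mathbf 1)$ and let $X$ be its zero set in $[0,1]^d$. By Theorem \ref{ThmZeroSet}, $F(\mathbf 1)>0$ and the space
\[
V=\{P|_X\colon P\in\RR_n[x],\ P(\mathbf 1)=0\}
\]
has dimension at least $D_n-1-13^d$. Let $\tau_0$ be a measure on $X$ given by Lemma \ref{LemZeroSet}(i) for $V$. Take the initial data of order $n$ of the shift defined by the pair $(0,\tau_0)$.

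Suppose that $(b,\tau)$ defines a completion of these data. If $P=\sum p_\alpha x^\alpha\in\RR_n[x]$ and $P(\mathbf 1)=0$, then \eqref{FormLevy} gives
\begin{equation}
\label{FormLevyFunctional}
\int P\ddd\tau-b\cdot\nabla P(\mathbf 1)=-\sum_{|\alpha|\le n}p_\alpha\gamma_\alpha=\int P\ddd\tau_0.
\end{equation}
For $P=F\cdot\sum_i(1-x_i)$ this reads $\int P\ddd\tau+F(\mathbf 1)|b|=0$. Hence $b=0$ and $\tau$ is concentrated on $X$. Now \eqref{FormLevyFunctional} shows that $\tau$ agrees with $\tau_0$ on $V$, so $\tau$ has at least $\dim V$ atoms.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS}
A.~Athavale and V.~M. Sholapurkar.
Completely hyperexpansive operator tuples.
\emph{Positivity}, 3:245--257, 1999.

\bibitem{BCR}
C.~Berg, J.~P.~R. Christensen, and P.~Ressel.
\emph{Harmonic Analysis on Semigroups}.
Springer, New York, 1984.

\bibitem{BDIM}
E.~Brugall\'e, A.~Degtyarev, I.~Itenberg, and F.~Mangolte.
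Real algebraic curves with large finite number of real points.
\emph{Eur. J. Math.}, 5:686--711, 2019.

\bibitem{Buch}
M.~Bucha{\l}a.
Subnormal and completely hyperexpansive completion problem for weighted shifts on directed trees.
arXiv:2207.01593, 2022.

\bibitem{Chm}
S.~V. Chmutov.
Examples of projective surfaces with many singularities.
\emph{J. Algebraic Geom.}, 1:191--196, 1992.

\bibitem{CF}
R.~E. Curto and L.~A. Fialkow.
Recursively generated weighted shifts and the subnormal completion problem.
\emph{Integr. Equ. Oper. Theory}, 17:202--246, 1993.

\bibitem{CLY}
R.~E. Curto, S.~H. Lee, and J.~Yoon.
A new approach to the 2-variable subnormal completion problem.
\emph{J. Math. Anal. Appl.}, 370:270--283, 2010.

\bibitem{DL}
M.~M. Deza and M.~Laurent.
\emph{Geometry of Cuts and Metrics}.
Springer, Berlin, 1997.

\bibitem{DK}
P.~J. di~Dio and M.~Kummer.
The multidimensional truncated moment problem: Carath\'eodory numbers from Hilbert functions.
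\emph{Math. Ann.}, 380:267--291, 2021.

\bibitem{DS}
P.~J. di~Dio and K.~Schm\"udgen.
The multidimensional truncated moment problem: Carath\'eodory numbers.
\emph{J. Math. Anal. Appl.}, 461:1606--1638, 2018.

\bibitem{EJSY}
G.~R. Exner, I.~B. Jung, J.~Stochel, and H.~Y. Yun.
A subnormal completion problem for weighted shifts on directed trees.
\emph{Integr. Equ. Oper. Theory}, 90:72, 2018.

\bibitem{Fen}
W.~Fenchel.
\"Uber Kr\"ummung und Windung geschlossener Raumkurven.
\emph{Math. Ann.}, 101:238--252, 1929.

\bibitem{JL}
N.~P. Jewell and A.~R. Lubin.
Commuting weighted shifts and analytic function theory in several variables.
\emph{J. Operator Theory}, 1:207--223, 1979.

\bibitem{Kim}
D.~P. Kimsey.
The subnormal completion problem in several variables.
\emph{J. Math. Anal. Appl.}, 434:1504--1532, 2016.

\bibitem{Ric}
H.~Richter.
Parameterfreie Absch\"atzung und Realisierung von Erwartungswerten.
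\emph{Bl. Deutsch. Ges. Versicherungsmath.}, 3:147--162, 1957.

\bibitem{RS}
C.~Riener and M.~Schweighofer.
Optimization approaches to quadrature: new characterizations of Gaussian quadrature on the line and quadrature with few nodes on plane algebraic curves, on the plane and in higher dimensions.
\emph{J. Complexity}, 45:22--54, 2018.

\bibitem{Rog}
W.~W. Rogosinski.
Moments of non-negative mass.
\emph{Proc. R. Soc. Lond. A}, 245:1--27, 1958.

\bibitem{Sta}
J.~G. Stampfli.
Which weighted shifts are subnormal?
\emph{Pacific J. Math.}, 17:367--379, 1966.

\bibitem{Tch}
V.~Tchakaloff.
Formules de cubatures m\'ecaniques \`a coefficients non n\'egatifs.
\emph{Bull. Sci. Math.}, 81:123--134, 1957.

\end{thebibliography}
\end{document}
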